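\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{conj}[teo]{Conjecture}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{de}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\co}{\mathcal{O}}
\newcommand{\gp}{\mathbb{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\br}{\mathbf{r}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\title{Minimal plane valuations by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galindo, Monserrat and Moyano-Fern\'andez proved that, under the Greuel-Lossen-Shustin Conjecture, a very general divisorial or irrational valuation of the complex projective plane is minimal once its inverse normalized volume reaches $9$. We give a short proof, which compares the dimensions of two linear systems that differ by one curve. It treats divisorial valuations, irrational valuations and the boundary value $9$ together, and it needs neither the continuity of $\hat{\mu}$ nor P-sufficient configurations. It also replaces $9$ with $(m_1+m_2+m_3)^2$, where $1=m_1\geq m_2\geq\cdots$ is the sequence of values of the valuation.
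\end{abstract}

\maketitle

\section{Introduction}

The constant $\hat{\mu}(\nu)$ of \cite{bkms} measures how fast plane curves can vanish along a real valuation $\nu$, relative to their degree. Counting parameters gives $\hat{\mu}(\nu)\geq\sqrt{1/\vol(\nu)}$, and $\nu$ is called \emph{minimal} when this bound is attained. Dumnicki, Harbourne, K\"uronya, Ro\'e and Szemberg \cite{dhkrs} proposed a valuative form of Nagata's conjecture: very general quasi-monomial valuations of inverse normalized volume at least $9$ should be minimal. They deduced it from a conjecture of Greuel, Lossen and Shustin \cite{gls} on linear systems with infinitely near base points (Conjecture \ref{gls} below). The main theorem of Galindo, Monserrat and Moyano-Fern\'andez \cite[Theorem A]{gmm} extends this implication to all divisorial and irrational valuations. The goal of this paper is a simpler proof of that theorem.

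Several reformulations of the valuative conjecture were later given in \cite{gmmm}. Recently, OpenAI released a proof of Nagata's original conjecture \cite{openai}, and Tevelev \cite[Theorem C]{tevelev} used its method to obtain, unconditionally, the case of quasi-monomial valuations with rational exponent greater than $9$; see also \cite[Appendix C]{ito}. Those valuations are monomial in local parameters of the plane. We know of no unconditional proof for arbitrary dual graphs, and we do not use these results.

The proof in \cite{gmm} has three steps. First, $\hat{\mu}$ is shown to be Lipschitz continuous along certain arcs of valuations, by a case analysis based on Hamburger-Noether expansions and maximal contact values. This reduces the problem to divisorial valuations of inverse normalized volume greater than $9$. Next, certain valuation ideals are identified with ideals of weighted configurations. Finally, a contradiction is drawn from a positivity property of almost P-sufficient configurations. Without any of these steps, we prove the following slightly stronger statement (Theorem \ref{main}).

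\begin{theorem*}[A]
Suppose that the Greuel-Lossen-Shustin Conjecture holds. Let $\nu$ be a very general divisorial or irrational valuation of $\gp^2_{\mathbb{C}}$, normalized so that its sequence of values is $1=m_1\geq m_2\geq\cdots$. Then
\[
\hat{\mu}(\nu)\leq\max\left\{m_1+m_2+m_3,\ \sqrt{1/\vol(\nu)}\right\}.
\]
In particular, $\nu$ is minimal if $1/\vol(\nu)\geq 9$.
\end{theorem*}

The idea is as follows. Let $C$ be a curve on a blow-up of the plane and let $D$ be a divisor. Adding $C$ embeds $|kD|$ in $|kD+C|$. If both systems have their virtual dimension for large $k$, the difference of their dimensions is $k\,(D\cdot C)$ plus a constant. Hence $D\cdot C\geq0$. For a suitable $D$, this inequality is the required bound on $\nu(C)$. A given curve passes through only finitely many centers of $\nu$, so irrational valuations need no separate treatment.

Applying the conjecture to large multiples of the sequence of values is an idea of \cite{dhkrs,gmm}. That asymptotic vanishing of cohomology forces positivity is a familiar principle (see \cite{dkl}). For distinct points of the plane, Eckl \cite{eckl} deduced nefness, and so Nagata-type bounds, from the non-speciality of suitable linear systems; see also \cite{luv}. Our contribution is the observation that an elementary form of this principle, applied to one curve at a time, gives the whole of \cite[Theorem A]{gmm}.

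Section \ref{pre} fixes notation and recalls, with proofs, the classical facts we need. Section \ref{nagata} contains the argument, whose only substantial step is Proposition \ref{key}. The bounds and examples in \cite[Theorems B--D]{gmm} are independent of Theorem A and are not discussed here.

\section{Preliminaries}\label{pre}

We work over $\mathbb{C}$. Let $(u,v)$ be affine coordinates on $\gp^2$ with origin $p$, and let $(R,\mathfrak{m})$ be the local ring at $p$. The usual scalar product and norm of $\mathbb{R}^s$ are written $\ba\cdot\mathbf{b}$ and $\|\ba\|$. General references for this section are \cite[Chapters 4 and 8]{casas} and \cite{spiv}.

\subsection{Weighted configurations}

A \emph{chain} is a sequence $\mathcal{C}=(p_1,\ldots,p_s)$ of centers of blowing-ups
\[
\pi:X_s\longrightarrow\cdots\longrightarrow X_1\longrightarrow X_0=\gp^2,\qquad p_i\in X_{i-1},
\]
in which $p_{i+1}$ lies on the exceptional divisor $E_i$ of $p_i$. Unless otherwise stated, $p_1=p$. For $i>j$ we write $p_i\to p_j$, and call $p_i$ \emph{proximate} to $p_j$, if $p_i$ lies on the strict transform of $E_j$. Points proximate to two others are \emph{satellite}, and the rest are \emph{free}.

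A non-zero $f\in\mathbb{C}[u,v]$ defines a projective curve $C_f$, possibly reducible or non-reduced. Its \emph{multiplicity vector} $\br=(r_1,\ldots,r_s)$ lists the multiplicities of its strict transforms at the points $p_i$. With stars for total transforms and tildes for strict transforms on $X_s$,
\begin{equation}\label{transforms}
\pi^*C_f=\tilde{C}_f+\sum_{i=1}^s r_iE_i^*,\qquad
\tilde{E}_j=E_j^*-\sum_{p_i\to p_j}E_i^*.
\end{equation}

A vector $\ba\in\mathbb{R}^s$ is \emph{consistent} if $a_j-\sum_{p_i\to p_j}a_i\geq0$ for $1\leq j\leq s$. These $s$ linear forms have an integral unitriangular matrix. Therefore the consistent vectors form a convex cone in which the rational vectors are dense. They satisfy $a_1\geq\cdots\geq a_s\geq0$, so on this cone the sum of the three largest entries is the linear form
\[
\sigma(\ba):=a_1+a_2+a_3 .
\]
Here and in Theorem A, missing entries count as zero.

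For $\ba\in\mathbb{Z}_{\geq0}^s$, set $\mathcal{H}_{\ba}:=\pi_*\co_{X_s}(-\sum a_iE_i^*)$, and let $H_{\ba}\subseteq R$ be its stalk at $p$. An element $h\in R$ lies in $H_{\ba}$ if, successively for $i=1,\ldots,s$, the pull-back of $\dv(h)$ minus $\sum_{j<i}a_jE_j^*$ has multiplicity at least $a_i$ at $p_i$. The $i$th step imposes at most $a_i(a_i+1)/2$ linear conditions, so
\begin{equation}\label{count}
\dim R/H_{\ba}\leq\sum_{i=1}^s\frac{a_i(a_i+1)}{2}.
\end{equation}
For an integer $e\geq0$, put
\[
\mathcal{L}(e;\ba):=H^0(\gp^2,\co_{\gp^2}(e)\otimes\mathcal{H}_{\ba}),\qquad
\chi(e;\ba):=\frac{(e+1)(e+2)}{2}-\sum_{i=1}^s\frac{a_i(a_i+1)}{2}.
\]
Thus $\mathcal{L}(e;\ba)$ is the space of polynomials in $H_{\ba}$ of degree at most $e$.

\subsection{Plane valuations}

Throughout, $\nu$ is a divisorial or irrational valuation centered at $R$, with real values. Minimality is unaffected by scaling, so we always normalize by $\nu(\mathfrak{m})=1$. Our $\nu$ is the valuation denoted $\nu^N$ in \cite{gmm}.

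Blowing up the successive centers of $\nu$ produces points $p_1=p,p_2,\ldots$. If $\nu$ is divisorial, the sequence ends at some $p_n$, and the center of $\nu$ on $X_n$ is the curve $E_n$. If $\nu$ is irrational, the sequence is infinite and contains only finitely many free points. In both cases we call the chains $(p_1,\ldots,p_s)$ the \emph{initial chains} of $\nu$. The \emph{sequence of values} is given by $m_i:=\nu(\mathfrak{m}_i)$, the least value on the maximal ideal $\mathfrak{m}_i$ of $p_i$.

For a divisor $D$ on $X_s$, let $\nu(D)$ be the value of a local equation of $D$ at the center of $\nu$. It is additive in $D$, non-negative if $D$ is effective, and zero if the support of $D$ does not contain the center. Since $\mathfrak{m}_i$ generates the ideal of $E_i$, we have $\nu(E_i^*)=m_i$.

\begin{lem}[Proximity inequalities and Noether's formula]\label{noether}
Let $f\in\mathbb{C}[u,v]$ be non-zero. On every initial chain of $\nu$, the vector $\bfm=(m_1,\ldots,m_s)$ and the multiplicity vector $\br$ of $C_f$ are consistent. On some initial chain, $\nu(f)=\bfm\cdot\br$.
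\end{lem}

\begin{proof}
By (\ref{transforms}), the first assertion says that $\nu(\tilde{E}_j)\geq0$ and $\tilde{C}_f\cdot\tilde{E}_j\geq0$, which is clear. Also by (\ref{transforms}), $\nu(f)=\bfm\cdot\br+\nu(\tilde{C}_f)$. So we need an $s$ for which $\tilde{C}_f$ does not contain the center of $\nu$ on $X_s$. In the divisorial case, take $s=n$. In the irrational case, if there were no such $s$, some branch of $C_f$ would pass through all the $p_i$. This is impossible because, by embedded resolution, a branch has only finitely many satellite points.
\end{proof}

\subsection{Volume of a valuation}

Let $\mathcal{P}_\alpha:=\{h\in R\setminus\{0\}\mid\nu(h)\geq\alpha\}\cup\{0\}$. The volume of $\nu$, introduced in \cite{els}, and its inverse are
\[
\vol(\nu):=\limsup_{\alpha\to\infty}\frac{\dim R/\mathcal{P}_\alpha}{\alpha^2/2},\qquad t(\nu):=\frac{1}{\vol(\nu)}.
\]
It is known that $t(\nu)=\sum_i m_i^2$. We only need the easy half of this equality.

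\begin{lem}\label{volume}
On every initial chain of $\nu$, one has $\|\bfm\|^2\leq t(\nu)$.
\end{lem}

\begin{proof}
Given $\alpha>0$, take $a_i:=\lceil\alpha m_i/\|\bfm\|^2\rceil$. Every non-zero $h\in H_{\ba}$ satisfies $\nu(h)\geq\sum a_i\nu(E_i^*)=\ba\cdot\bfm\geq\alpha$. Hence $H_{\ba}\subseteq\mathcal{P}_\alpha$, and (\ref{count}) gives $\dim R/\mathcal{P}_\alpha\leq\alpha^2/(2\|\bfm\|^2)+O(\alpha)$.
\end{proof}

\begin{rem}
The definition above is the one in the introduction of \cite{gmm}. In \cite[Section 2.5]{gmm}, the volume of an irrational $\nu$ is written as $\lim\vol(\nu_n)$, where $\nu_n$ is the normalized valuation of $E_n$. This is the same number. Indeed, fix a center $p_j$ beyond the last free one. Then $\nu$ and the $\nu_n$ with $n\geq j$ are monomial in equations of the two exceptional curves through $p_j$, and the weights of $\nu_n$ tend to those of $\nu$. So, given $\varepsilon>0$, we have $(1-\varepsilon)\nu\leq\nu_n\leq(1+\varepsilon)\nu$ on $R$ for large $n$.
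\end{rem}

\subsection{Minimal valuations}

Let $\mu_d(\nu)$ be the largest value of $\nu$ on non-zero polynomials of degree at most $d$, and let $\hat{\mu}(\nu):=\lim_{d\to\infty}\mu_d(\nu)/d$. The limit exists by superadditivity. If $0<c<\sqrt{t(\nu)}$ and $d$ is large, then $\dim R/\mathcal{P}_{cd}<d^2/2$, so $\mathcal{P}_{cd}$ contains a non-zero polynomial of degree at most $d$. This gives the bound of \cite{bkms}:
\begin{equation}\label{lower}
\hat{\mu}(\nu)\geq\sqrt{t(\nu)}.
\end{equation}

\begin{de}
The valuation $\nu$ is \emph{minimal} if (\ref{lower}) is an equality.
\end{de}

\section{The Nagata-type statement for divisorial and irrational valuations}\label{nagata}

\subsection{The conjecture and very general valuations}

The chains with prescribed length and proximity relations, starting at any point of $\gp^2$, form an irreducible variety \cite[Section 2]{roe}. We use the conjecture of \cite{gls} as formulated in \cite[Section 4.2]{gmm}, and only for chains.

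\begin{conj}[Greuel-Lossen-Shustin]\label{gls}
Fix proximity relations, a consistent vector $\ba\in\mathbb{Z}^s$ and an integer $e>\sigma(\ba)$. Then a general chain with these proximities satisfies
\[
\dim\mathcal{L}(e;\ba)=\max\{0,\chi(e;\ba)\}.
\]
\end{conj}

\begin{de}
A chain is \emph{non-special} if this equality holds for all consistent $\ba\in\mathbb{Z}^s$ and all integers $e>\sigma(\ba)$.
\end{de}

Fixing the labeled dual graph $\Gamma$ of a valuation amounts to fixing the proximity relations among its centers. The valuation is then determined by the positions of its finitely many free centers. In \cite[Section 4.1]{gmm}, affine coordinates for these positions (the Hamburger-Noether coefficients, with the convention $\nu(u)\leq\nu(v)$) parametrize the valuations with graph $\Gamma$ by an open subset $\mathcal{U}_\Gamma$ of an affine space. A property holds for \emph{very general} valuations with graph $\Gamma$ if it holds on a countable intersection of non-empty Zariski-open subsets of $\mathcal{U}_\Gamma$. The next lemma only matches this notion with the one in the conjecture.

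\begin{lem}\label{general}
If Conjecture \ref{gls} holds, then all initial chains of a very general valuation with graph $\Gamma$ are non-special.
\end{lem}

\begin{proof}
Fix $s$, $\ba$ and $e$. Taking the first $s$ centers defines a morphism $\varphi$ from $\mathcal{U}_\Gamma$ to the variety of chains with the corresponding proximities. Its image meets every $\mathrm{PGL}_3$-orbit: any such chain can be moved so that it starts at $p$ and is not tangent to $u=0$, and can then be continued according to $\Gamma$. The conjectured equality holds on a non-empty open set $W$ of chains. It is invariant under $\mathrm{PGL}_3$, so we may take $W$ invariant. Then $\varphi^{-1}(W)$ is open and non-empty. Now intersect these sets over the countably many triples $(s,\ba,e)$.
\end{proof}

\subsection{Proof of minimality}

The following statement concerns a single finite chain. In it, $\bfm$ is any consistent real vector.

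\begin{pro}\label{key}
Let $\mathcal{C}$ be a non-special chain and let $\bfm\in\mathbb{R}^s$ be consistent. Let $f$ be a non-zero polynomial of degree $d$, and let $\br$ be the multiplicity vector of $C_f$. Then
\[
\bfm\cdot\br\leq d\,\max\{\sigma(\bfm),\|\bfm\|\}.
\]
\end{pro}

\begin{proof}
It suffices to show that $\bfm\cdot\br\leq cd$ whenever $c>\max\{\sigma(\bfm),\|\bfm\|\}$. This hypothesis on $(c,\bfm)$ is open and the conclusion is closed, so by density we may assume that $c$ and $\bfm$ are rational. After scaling, we may assume that they are integral.

For a positive integer $k$, consider the two pairs
\[
(e;\ba)=(kc;\,k\bfm)\qquad\text{and}\qquad(e;\ba)=(kc+d;\,k\bfm+\br).
\]
In both, $\ba$ is consistent, because $\bfm$ and $\br$ are (recall that $\tilde{C}_f\cdot\tilde{E}_j\geq0$). In both,
\[
e-\sigma(\ba)=\bigl(c-\sigma(\bfm)\bigr)k+O(1),\qquad
\chi(e;\ba)=\tfrac12\bigl(c^2-\|\bfm\|^2\bigr)k^2+O(k),
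\]
and these numbers are positive for large $k$. As $\mathcal{C}$ is non-special, both pairs then satisfy $\dim\mathcal{L}(e;\ba)=\chi(e;\ba)$.

By (\ref{transforms}), multiplication by $f$ is an injective linear map
\[
\mathcal{L}(kc;\,k\bfm)\longrightarrow\mathcal{L}(kc+d;\,k\bfm+\br).
\]
Therefore, for all large $k$,
\[
0\leq\chi(kc+d;\,k\bfm+\br)-\chi(kc;\,k\bfm)=k\,(cd-\bfm\cdot\br)+\chi(d;\br)-1.
\]
The coefficient of $k$ must be non-negative, which is what we wanted.
\end{proof}

\begin{teo}\label{main}
Assume Conjecture \ref{gls}, and let $\nu$ be a very general divisorial or irrational valuation with any given dual graph. Then
\[
\sqrt{t(\nu)}\leq\hat{\mu}(\nu)\leq\max\left\{m_1+m_2+m_3,\ \sqrt{t(\nu)}\right\}.
\]
Consequently, $\nu$ is minimal if $t(\nu)\geq(m_1+m_2+m_3)^2$, and in particular if $t(\nu)\geq9$.
\end{teo}

\begin{proof}
Let $f$ be a non-zero polynomial. By Lemma \ref{noether}, there is an initial chain of $\nu$ on which $\nu(f)=\bfm\cdot\br$, and $\bfm$ is consistent. This chain is non-special by Lemma \ref{general}. Proposition \ref{key} and Lemma \ref{volume} now give
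\[
\nu(f)\leq\deg(f)\,\max\left\{m_1+m_2+m_3,\ \sqrt{t(\nu)}\right\}.
\]
This proves the upper bound, and the lower bound is (\ref{lower}). Finally, $m_1+m_2+m_3\leq3m_1=3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bkms} S. Boucksom, A. K\"uronya, C. Maclean, T. Szemberg, Vanishing sequences and Okounkov bodies, \emph{Math. Ann.} 361 (2015), 811--834.

\bibitem{casas} E. Casas-Alvero, \emph{Singularities of plane curves}, London Math. Soc. Lecture Note Ser. 276, Cambridge University Press, 2000.

\bibitem{dkl} T. de Fernex, A. K\"uronya, R. Lazarsfeld, Higher cohomology of divisors on a projective variety, \emph{Math. Ann.} 337 (2007), 443--455.

\bibitem{dhkrs} M. Dumnicki, B. Harbourne, A. K\"uronya, J. Ro\'e, T. Szemberg, Very general monomial valuations of $\gp^2$ and a Nagata type conjecture, \emph{Comm. Anal. Geom.} 25 (2017), 125--161; arXiv:1312.5549.

\bibitem{eckl} T. Eckl, Seshadri constants via Lelong numbers, arXiv:math/0508561.

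\bibitem{els} L. Ein, R. Lazarsfeld, K. Smith, Uniform approximation of Abhyankar valuation ideals in smooth function fields, \emph{Amer. J. Math.} 125 (2003), 409--440.

\bibitem{gmmm} C. Galindo, F. Monserrat, C.-J. Moreno-\'Avila, J.-J. Moyano-Fern\'andez, On the valuative Nagata conjecture, arXiv:2208.11041.

\bibitem{gmm} C. Galindo, F. Monserrat, J.-J. Moyano-Fern\'andez, Minimal plane valuations, \emph{J. Algebraic Geom.} 27 (2018), 751--783; arXiv:1609.05236.

\bibitem{gls} G.-M. Greuel, C. Lossen, E. Shustin, Plane curves of minimal degree with prescribed singularities, \emph{Invent. Math.} 133 (1998), 539--580.

\bibitem{ito} A. Ito, Nagata's conjecture and multipoint Seshadri constants via Newton-Okounkov bodies, arXiv:2612.12634.

\bibitem{luv} A. Laface, L. Ugaglia, M. Vilches, Equivalent conjectures on blowing-ups of $\gp^2$, arXiv:2405.07716.

\bibitem{openai} OpenAI, Nagata's conjecture for plane curves, preprint, September 2026, \texttt{github.com/openai/math}.

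\bibitem{roe} J. Ro\'e, Varieties of clusters and Enriques diagrams, \emph{Math. Proc. Cambridge Philos. Soc.} 137 (2004), 69--94; arXiv:math/0108023.

\bibitem{spiv} M. Spivakovsky, Valuations in function fields of surfaces, \emph{Amer. J. Math.} 112 (1990), 107--156.

\bibitem{tevelev} J. Tevelev, On OpenAI's proof of the Nagata conjecture, arXiv:2610.30050.

\end{thebibliography}

\end{document}
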